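\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\zb}{\bar z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{1in}
{\Large\bf Deformed Symmetric Orbifolds and Chaos}
\vskip 0.8in
{\bf ABSTRACT}
\end{center}
We compute the Lyapunov exponent of large $N$ symmetric orbifolds deformed by a twist-$k$ modulus, at small 't Hooft coupling $\lambda$. We find the leading late-time term of the out-of-time-ordered correlator at every order of conformal perturbation theory. These terms sum to a Bessel function, which grows at the rate $\lambda_L=\sqrt{2k(k-1)}\,|\lambda|\,2\pi/\beta$. The rate is linear in the coupling and is the same for all rational and toroidal seed theories. For the D1D5 CFT on $\mathbb{T}^4$ or K3 it is $4\pi|\lambda|/\beta$. We also obtain the leading Regge trajectory near its intercept, and check the result at second order against the anomalous dimensions of the higher-spin currents.
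\vfill
\end{titlepage}

\tableofcontents

\section{Introduction and Summary}

In a chaotic theory with $N\gg1$ degrees of freedom, the out-of-time-ordered (OTO) correlator of two simple operators behaves as
\be
F\sim\frac{\langle VW(t)VW(t)\rangle_\beta}{\langle VV\rangle_\beta\langle WW\rangle_\beta}\sim 1-\frac1N e^{\lambda_Lt}\,.
\ee
The Lyapunov exponent obeys $\lambda_L\le 2\pi/\beta$, with equality in Einstein gravity \cite{SS,RS,MSS}. The D1D5 CFT has a supergravity regime, and it also has a point in its moduli space where it is a solvable symmetric orbifold. It is therefore a natural place to ask how chaos sets in.

Belin \cite{Belin} argued that $F=1+\mathcal O(1/N)$ at late times in permutation orbifolds, so that they are not chaotic. One D1D5 correlator had been analysed earlier by Perlmutter \cite{Perlmutter}. The late-time value of $F$ is known in rational CFTs, where it is an invariant of the Hopf link \cite{CNV,GuQi}, and in cyclic orbifolds of a torus \cite{CKTW}. The large $N$ factorization assumed in \cite{Belin} has since been proved for a wide class of groups, in the setting of vertex algebras \cite{GK}. All these results concern undeformed theories.

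Away from the orbifold point, much is known about anomalous dimensions \cite{GPZ,Apolo,GGN}, and level repulsion has recently been found among them once non-planar effects are included \cite{GNP,Zhang}. The Lyapunov exponent, to our knowledge, has not been computed. The problem was posed in \cite{Belin}. It requires all orders of conformal perturbation theory, and twist fields come with no Feynman rules from which to build the ladder equations used in matrix theories \cite{Stanford} or disordered CFTs \cite{KS}.

In this paper, we carry out the resummation. At late times, the perturbing operators bind into widely separated pairs. Each planar covering surface then contributes either zero or a product of two-point functions, and a condition on words in $S_N$ decides which. The remaining counting problem can be solved exactly.

\subsection{Summary of Results}

Consider the orbifold $\mathcal C^{\otimes N}/S_N$ on the infinite line, with Hamiltonian
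\be\label{H}
H=H_0+\lambda\sqrt N\int dx\,\Phi(x)\,,\qquad \langle\Phi(x)\Phi(0)\rangle_{\rm vac}=\frac1{x^4}\,.
\ee
Here $\Phi$ is a Hermitian single-trace modulus of twist $k\ge2$. Let $V$ and $W$ be bosonic Hermitian single-trace primaries with $h,\bar h>0$ and twists $w_V,w_W\ge1$.

The seed $\mathcal C$ is unitary and compact. We require that the seed correlators on the sphere to which these operators lift are finite sums of holomorphic times antiholomorphic functions. This holds for all operators if the seed is rational or toroidal, which includes the $\mathcal N=2$ minimal models of \cite{BBCHK}. For any K3 seed, it holds for operators whose lifts are generated from the vacuum by the $\mathcal N=4$ algebra and spectral flow. The twist-two moduli are of this type, as are chiral primaries of every twist.

For $t>|x|$ and $(w_V,w_W)\neq(1,1)$, we will show that
\be\label{main}
\boxed{\;F(t,x)\simeq1-\frac{w_Vw_W}{N}\,I_0\Big(\lambda_L\sqrt{t^2-x^2}\Big)\,,\qquad
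\lambda_L=\frac{2\pi}{\beta}\sqrt{2k(k-1)}\;|\lambda|\;}
\ee
where $I_0$ is the modified Bessel function. If both operators are untwisted there is one more term,
\be\label{mainuntw}
F(t,x)\simeq1-\frac1N I_0\Big(\lambda_L\sqrt{t^2-x^2}\Big)+\frac{f_\infty}{N}\exp\left[-\frac{\lambda_L^2(t^2-x^2)}{4(k-1)}\right],
\ee
where $f_\infty$ is the late-time value of the OTO correlator in the seed.

The symbol $\simeq$ has the following meaning. We drop the exponentially small contractions of $V$ with $W$, work to order $1/N$, and expand in $\lambda$. At fixed $x/t$, the coefficient of $\lambda^m$ grows at most like $t^m$. The formulas give the $t^m$ term exactly, for every $m$. They therefore describe the limit $\lambda\to0$ with $\lambda t$ and $\lambda x$ fixed. As in other weak-coupling computations of $\lambda_L$, the derivation is order by order: each omitted term vanishes in this limit, but we do not bound the sum of the omitted terms.

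At $\lambda=0$, equation \eqref{main} gives the plateau $1-w_Vw_W/N$. For these theories this recovers the conclusion of \cite{Belin} and fixes the $1/N$ coefficient, which was left undetermined there. At small nonzero $\lambda$, the plateau lasts only until $t\sim\beta/|\lambda|$, after which the connected correlator grows exponentially.

In section 2, we set up real-time perturbation theory. In section 3, we describe orbifold correlators by words in $S_N$ and derive a clustering property. In section 4, we sum the series, check it at second order and extract the Regge trajectory.

\section{Out-of-time-ordered Correlators in Perturbation Theory}

We set $\beta=2\pi$ and space the operators evenly around the thermal circle,
\be
F(t,x)=\frac{\Tr\,[\,yV(0,0)\,yW(t,x)\,yV(0,0)\,yW(t,x)\,]}{\Tr\,[y^2Vy^2V]\;\Tr\,[y^2Wy^2W]}\,,\qquad y^4=\frac{e^{-2\pi H}}{\Tr e^{-2\pi H}}\,.
\ee
An operator at real time $t$ and Euclidean time $\theta$ is mapped to the plane by
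\be\label{plane}
z=e^{u-i\theta}\,,\qquad \zb=e^{-v+i\theta}\,,\qquad u=t+x\,,\quad v=t-x\,.
\ee
A point $b$ is in the future of a point $a$ when $u_b>u_a$ and $v_b>v_a$.

The time contour is the thermal circle with two real-time folds attached, each with a $W$ at its tip. We number the four real-time legs so that the cyclic order is
\be\label{contour}
V,\quad\underbrace{\text{leg }1,\ W,\ \text{leg }2}_{\text{first fold}}\,,\quad V,\quad\underbrace{\text{leg }3,\ W,\ \text{leg }4}_{\text{second fold}}\,.
\ee
We call the insertions of $\Phi$ \emph{vertices}. A vertex on a leg comes with a factor $\pm i\lambda\sqrt N\,dt\,dx$, and the sign alternates from one leg to the next. Operators on the same fold are ordered by infinitesimal differences in $\theta$, and divergences at coincident points are subtracted as usual.

The vertices on a fold build nested commutators with $W$, so they can be restricted to its past light cone. Vertices on the thermal circle decouple exponentially from connected correlators outside this cone. All coordinates therefore range over intervals of size $\mathcal O(t)$.

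We will need the weight of two vertices that are contracted with each other. For $0<\theta<2\pi$, shifting the contours to $\theta=\pi$ gives
\be\label{int2pt}
\int\frac{dt\,dx}{16\sinh^2\frac{u-i\theta}{2}\,\sinh^2\frac{v-i\theta}{2}}=\frac12\left(\int\frac{du}{4\cosh^2\frac u2}\right)^2=\frac12\,.
\ee
After integrating over its relative position, a pair on two different legs thus has weight $+\lambda^2N/2$ if the legs run in opposite directions, and $-\lambda^2N/2$ otherwise. A pair on a single leg has a symmetry factor $1/2$ and a time-ordered or anti-time-ordered correlator. These two correlators add up to the two Wightman functions, so the four single-leg placements have total weight $-\lambda^2N$.

It is convenient to label the placements by two bits. We set $p=1$ if the two vertices are on different folds, and $q=1$ if they separate the two $W$'s in the cyclic order \eqref{contour}. This gives
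\be
\begin{array}{c|cccc}
(p,q)&(0,0)&(0,1)&(1,0)&(1,1)\\\hline
\text{legs}&11,22,33,44&12,34&14,23&13,24\\
\text{total weight}&-\lambda^2N&\lambda^2N&\lambda^2N&-\lambda^2N
\end{array}
\ee
The weight of a pair per unit spacetime volume is therefore
\be\label{weight}
-(-1)^{p+q}\,\lambda^2N\,.
\ee

\section{Symmetric Orbifolds}

\subsection{The Large $N$ Expansion}

A normalized single-trace operator of twist $w$ is
\be\label{singletrace}
O=\frac1{\sqrt{|C_w|}}\sum_{g\in C_w}O_g\,,
\ee
where $C_w$ is the set of $w$-cycles in $S_N$. The support of $g$ is the set of $w$ copies, or sheets, on which $O_g$ lives. By a 1-cycle we mean the choice of one sheet. As a permutation, it is the identity.

Draw a ray from the origin of the plane to each insertion, and let $g_i$ be the monodromy of the loop that follows this ray. We call $g_i$ the \emph{letter} of the insertion. A correlator of $M$ operators is a sum over labelings $(g_1,\dots,g_M)$ whose product, taken in contour order, is the identity. The angles $\theta_i$ are distinct, so the rays never cross when the $u_i$ and $v_i$ are varied. Each labeling therefore defines a single-valued function $G(u,v)$ of all these coordinates, and the same letters describe the $z$-plane and the $\zb$-plane.

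A labeling also defines a branched cover of the sphere \cite{LM,PRR}. If the cover is connected and has $d$ sheets, its genus $\mathsf g$ is given by
\be\label{RH}
2\mathsf g-2=-2d+\sum_i(w_i-1)\,.
\ee
There are $\mathcal O(N^d)$ ways to choose the sheets. Including the normalization \eqref{singletrace} and a factor $\sqrt N$ per vertex, a connected cover with four external operators is of order $N^{-1-\mathsf g}$ at any order in $\lambda$. The $1/N$ term in $F$ thus involves only components of genus zero.

The contribution of such a component is a seed correlator on the covering sphere, multiplied by an anomaly factor and by the factors that lift the operators \cite{LM}. The anomaly factor is a product of powers of the moduli of the coefficients of the covering map, and it factorizes holomorphically, as do the lifts. Our condition on the seed then gives
\be\label{finite}
G(u,v)=\sum_{r=1}^{r_{\max}}f_r(u)\,\bar f_r(v)\,,\qquad r_{\max}<\infty\,.
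\ee
We may take the $f_r$ to be linearly independent, and likewise the $\bar f_r$.

\subsection{Clustering Along the Light Cone}\label{sec:cluster}

Suppose that the $u_i$ fall into clusters separated by large gaps. If the $|\zb_i|$ are ordered in the same way as the $|z_i|$, we can insert a complete set of states in each gap. A state of weight $h$ crossing a gap $\Delta u$ is suppressed by $e^{-h\Delta u}$. Its twisted sector is the contour-ordered product of the letters below the gap. Unitarity gives $h\ge0$, with $h>0$ in every nontrivial twisted sector.

The same expansion holds for arbitrary $v$. Indeed, the $\bar f_r$ are analytic, so they remain independent on the open set where the $|\zb_i|$ have the right order. We can then solve \eqref{finite} as
\be
f_r(u)=\sum_jc_{rj}\,G(u,v^{(j)})
\ee
with finitely many fixed points $v^{(j)}$ in that set. Hence every $f_r$ stays bounded as the gaps grow, and it decays exponentially in any gap across which the monodromy is nontrivial. The same argument applies to the $\bar f_r$.

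When both the $u_i$ and the $v_i$ are clustered, $G$ is therefore exponentially small unless
\be\label{adm}
\prod_{u_i<u_0}g_i=1\qquad\text{and}\qquad\prod_{v_i>v_0}g_i=1
\ee
for every $u_0$ and $v_0$ lying in a gap. Both products are in contour order.

When \eqref{adm} holds, the leading term comes from states with $h=0$ in the $u$-gaps. These are invariant under the holomorphic $SL(2)$ on every sheet. Each connected piece of the cover above a $u$-cluster then obeys the holomorphic $SL(2)$ Ward identities by itself, and similarly for $v$. In particular, a cluster of two operators contributes a multiple of their chiral two-point function. If the two operators are untwisted, they must lie on the same sheet, since $h,\bar h>0$. This means that their sheets $i,i'$ obey
\be\label{samesheet}
i=Y(i')\,,
\ee
where $Y$ is the part of the relevant product in \eqref{adm} that stands between them. We call a labeling \emph{admissible} if it satisfies \eqref{adm} and \eqref{samesheet}.

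\section{Out-of-time-ordered Correlators in Deformed Orbifolds}

\subsection{Pairing of the Vertices}

Consider the term with $m$ vertices. Split the integration region according to how the $u_i$ and the $v_i$ cluster. The approach to the clustered limit is exponential, so powers of $t$ arise only from moving whole clusters. Each cluster without an external operator gives one power.

By \eqref{adm}, a single vertex cannot form a cluster. There are thus at most $m/2$ movable clusters in $u$ and at most $m/2$ in $v$, and the growth is at most $t^m$. To reach this power we need $m=2n$, with the vertices paired among themselves both in $u$ and in $v$. The two $V$'s form a cluster of their own, and so do the two $W$'s. A vertex on the thermal circle has $u+v=0$, which ties two clusters together and costs a power of $t$. All vertices are therefore on the legs.

The pairing in $u$ could differ from the pairing in $v$. Some of the vertices would then sit at the corners of a large polygon with null sides. We will now show that this cannot happen at genus zero. As in \cite{CNV,GuQi}, it helps to associate a link to the correlator.

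Choose a generic time $t_0$ such that the polygon has corners both before and after $t_0$. In a box with coordinates $(r,\theta,s)$, draw for each insertion the segment
\be
r=x_i+s\,(t_i-t_0)\,,\qquad\theta=\theta_i\,,\qquad -1\le s\le1\,.
\ee
Up to a shift, $r=\log|z_i|$ on the face $s=1$ and $r=\log|\zb_i|$ on the face $s=-1$. Join the $u$-pairs on the first face, and the $v$-pairs on the second, by arcs of constant $r$. The result is a link. By \eqref{adm}, the monodromy around each arc is trivial, so the letters define a homomorphism from the fundamental group of the link complement to $S_N$.

This fundamental group is generated by one meridian for each local minimum of a height function on the link, a standard consequence of the Wirtinger presentation \cite{Rolfsen}. We take $r$ as the height. A component made of $2\ell$ segments has at most $\ell$ minima. It has exactly $\ell$ only if its arcs are alternately minima and maxima, which requires all its $t_i-t_0$ to have the same sign. Our polygon violates this. The monodromy group is thus generated by one cycle for $V$, one for $W$, and at most $n-1$ cycles of length $k$.

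Adding a $w$-cycle to a group reduces its number of orbits by at most $w-1$. A connected cover therefore has
\be
d-1\le(w_V-1)+(w_W-1)+(n-1)(k-1)\,,
\ee
and \eqref{RH} gives $\mathsf g\ge k-1>0$. The same argument applies to each component of a disconnected cover.

At order $1/N$, the vertices thus form $n$ pairs, each localized at a point of spacetime. We refer to these pairs, together with the pair of $V$'s and the pair of $W$'s, as \emph{chords}. We assign $q_V=1$, $p_V=0$ and $p_W=1$.

\subsection{Counting the Covers}\label{sec:count}

We say that a set of cycles forms a \emph{forest} if the graph joining each cycle to the sheets in its support has no loops. It forms a \emph{tree} if this graph is also connected. For now we take $w_W\geq2$, while $w_V$ is arbitrary. We will prove the following rule.

\begin{quote}
Fix the positions and legs of the chords. The number of admissible connected labelings of genus zero equals the number of ways to assign one cycle $\gamma_a$ to each chord $a$ such that the cycles form a tree and
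\be\label{rule}
\supp\gamma_a\cap\supp\gamma_b=\emptyset\quad\text{if $b$ is in the future of $a$ and $q_ap_b=1$.}
\ee
Each of these labelings contributes the product of the two-point functions of the chords.
\end{quote}

We use one fact about permutations. Let $\gamma,\gamma_1,\dots,\gamma_j$ form a forest, where the $\gamma_i$ have length at least two. Then
\be\label{forest}
\gamma_j\cdots\gamma_1\ \text{preserves}\ \supp\gamma\quad\Longleftrightarrow\quad\text{every $\gamma_i$ is disjoint from $\gamma$.}
\ee
To see this, note that multiplying a permutation by a cycle whose points lie in distinct orbits merges those orbits. The nontrivial orbits of $\gamma_j\cdots\gamma_1$ are therefore the connected components formed by the $\gamma_i$. If $\supp\gamma$ meets such a component, it does so in a single sheet, since there are no loops. The product moves that sheet out of $\supp\gamma$. The converse is clear.

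\subsubsection{Removing a Chord}

Exchanging the contour order of two spacelike separated operators acts as the same braid in the $z$-plane and the $\zb$-plane. It changes neither the genus nor admissibility. For the purpose of counting, we may therefore place the $V$'s on legs 1 and 2, and order every leg by $v$ instead of $t$.

List the chords by decreasing $v$, starting with $W$. By \eqref{adm}, the second letter of each chord is determined by its first letter and the preceding chords. Each chord thus adds one generator to the monodromy group. By \eqref{RH}, all components have genus zero exactly when each chord of twist $w$ merges $w$ distinct orbits. The same is true if we list the chords by increasing $u$.

We claim that deleting the chord $a$ of smallest $v$ from an admissible labeling of genus zero leaves an admissible labeling. Let $A(u)$ and $B(u)$ be the words on the first and second fold made from the other chords $b$ with $u_b<u$. The letters of $a$ are at the bases of the folds, so for $u>u_a$ we have
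\be\label{slots}
g_1\,A(u)\,g_2\;g_3\,B(u)\,g_4=1\,.
\ee
Here $g_j$ denotes the product of the letters of $a$ on leg $j$. Admissibility tells us that $A(u)B(u)=1$ for $u\le u_a$ and for $u=\infty$. We must show that this holds for all $u$.

If $q_a=0$, both letters belong to $g_4g_1$ or both belong to $g_2g_3$. Equation \eqref{slots} just above $u_a$ shows that they are mutually inverse. They then drop out for all $u$, and the claim follows.

If $q_a=1$, then $\gamma=g_4g_1$ and $g_2g_3$ are single letters. Given \eqref{slots}, the condition $A(u)B(u)=1$ is equivalent to
\be\label{closing}
g_2g_3=A(u)^{-1}\gamma^{-1}A(u)\,.
\ee
This holds at $u_a$ and at $\infty$, so $D=A(\infty)A(u_a)^{-1}$ preserves $\supp\gamma$. If $a$ is an untwisted $V$, the same conclusion follows from \eqref{samesheet}.

Now let $u$ increase past a chord $b$. If $p_b=0$, one of $A$ and $B$ is unchanged, and by \eqref{slots} so is the other. If $p_b=1$, one letter is inserted into $A$, so that
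\be\label{incr}
A\to\hat\gamma_bA\,,
\ee
where $\hat\gamma_b$ is that letter conjugated by letters of smaller $u$. This conjugation does not change which orbits are merged. Hence $\gamma$ and the $\hat\gamma_b$ with $u_b>u_a$ form a forest. The product of these $\hat\gamma_b$ is $D$, so \eqref{forest} shows that $\gamma$ is disjoint from each of them. Then \eqref{closing} holds for all $u>u_a$, which proves the claim.

\subsubsection{Adding a Chord}

It follows that every admissible labeling of genus zero is built by adding the chords one at a time, in order of decreasing $v$, with an admissible labeling at every stage. At a given stage, define
\be
S(u)=\bigcup_{u_b>u,\ p_b=1}\supp\hat\gamma_b\,.
\ee
The next chord $a$ is specified by one cycle $\gamma$. If $a$ has a letter on leg 1 or 4, let $\gamma$ be the first such letter. Otherwise, let $\gamma$ be its first letter conjugated by $A(u_a)$. By the analysis above, the new labeling is admissible for any $\gamma$ if $q_a=0$. If $q_a=1$, the condition is that $\gamma$ avoids $S(u_a)$. The chords that contribute to $S(u_a)$ are exactly those with $p_b=1$ in the future of $a$.

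Adding $a$ merges the orbits that meet $\supp\gamma$, and replaces $A(u)$ by $g_1A(u)g_2$ for $u>u_a$. There are three cases.
\begin{itemize}
\item If $p_a=0$, one of the two words is unchanged. Since they are mutually inverse, $A(u)$ and $S(u)$ are unchanged.
\item If $p_a=1$ and $a$ has a letter on leg 2, then $A(u)\to A(u)g_2$. The old $\hat\gamma_b$ are unchanged and $\hat\gamma_a=\gamma^{\pm1}$. Thus $\supp\gamma$ is added to $S(u)$ for $u<u_a$.
\item If $p_a=1$ and $a$ has a letter on leg 1, then $A(u)\to\gamma A(u)$. Now $\hat\gamma_a=\gamma$, and the $\hat\gamma_b$ with $u_b>u_a$ are conjugated by $\gamma$. Since $\gamma$ preserves every set containing its support, the effect on all the $S(u)$ and on the orbits is that of the previous case, followed by an overall relabeling of the sheets by $\gamma$.
\end{itemize}
The choices available at later steps depend only on the sets $S(u)$ and on the orbits, and their number is invariant under a relabeling. We may therefore omit the relabeling in the third case. What remains is the count stated in \eqref{rule}.

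\subsubsection{The Value of a Cover}\label{sec:value}

By section \ref{sec:cluster}, an admissible labeling contributes a constant times the product of the two-point functions. To find the constant, take the chord $a$ of smallest $v$ and increase $u_a$ until it has passed all the other chords. We have shown that \eqref{adm} continues to hold in all the gaps along the way. While $a$ passes a chord $b$, the correlator depends on their $u$-coordinates through a chiral four-point function.

If the ends of $a$ and $b$ do not alternate along the contour, the cross-ratio of this function leaves $0$ and returns without encircling $1$. The coefficient of the identity term is then unchanged. If the ends alternate, then $q_ap_b=1$, and $\gamma$ is disjoint from $\hat\gamma_b$. The two chords lie on different pieces of the cover above their common cluster. The Ward identities of the two pieces force the four-point function to factorize, and the constant is again unchanged.

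We repeat this with the other chords until all of them are mutually spacelike and far apart. There, ordinary cluster decomposition shows that the constant is one. This completes the proof of the rule.

\subsection{Twisted Sector Operators}

The normalization \eqref{singletrace} gives a factor $1/|C_w|$ for each chord. The count in \eqref{rule} thus becomes a probability for independent, uniformly distributed cycles. It depends on the legs only through $p$ and $q$, so we can use the weights \eqref{weight}.

Fix the positions of the chords and a tree $T$ of cycles. Write $a\to b$ if $b$ is in the future of $a$ and their supports meet. Up to the factor $(\lambda^2N)^n$, the sum over legs is
\be\label{AT}
\mathcal A(T)=\sum_{p,q}\ \prod_{a=1}^n\big[-(-1)^{p_a+q_a}\big]\prod_{a\to b}(1-q_ap_b)\,,
\ee
where the last product includes $V$ and $W$. Let $\chi_a=1$ if $a\to b$ for some $b$ with $p_b=1$, and $\chi_a=0$ otherwise. Summing over the $q_a$ gives
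\be\label{AT2}
\mathcal A(T)=\sum_p\,(1-\chi_V)\prod_{a=1}^n(-1)^{1+p_a}\chi_a\,.
\ee
For $n=0$ we have $V\to W$, so $\mathcal A=0$. For $n\ge1$, the term without $\chi_V$ vanishes, because the bit $p$ of the earliest pair appears only in the sign.

In the term with $\chi_V$, all the $\chi$'s must equal one. Following the arrows from $V$, we then reach $W$ through pairs with $p=1$. Let $P$ be the set of pairs on the path from $V$ to $W$ in the tree. Any chain of overlapping supports from $V$ to $W$ visits all of $P$, in order. Hence this path must be future directed, with $p=1$ on $P$. Conversely, these two conditions guarantee $\chi_V=1$ and $\chi_a=1$ for $a\in P$. If there are pairs outside $P$, the bit $p$ of the earliest one enters none of the remaining $\chi$'s, and the sum over it vanishes. For $n\geq1$ we conclude that
\be\label{chain}
\mathcal A(T)=\begin{cases}-1&\text{if $P$ contains all $n$ pairs and the path is future directed,}\\ \ \ 0&\text{otherwise.}\end{cases}
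\ee
These causal chains play the role of ladder diagrams.

In such a chain, the first pair shares a sheet with $V$. Each later chord shares one of the $k-1$ new sheets of its predecessor. At large $N$, the probability for this is
\be
\frac{w_Vk}{N}\left(\frac{(k-1)k}{N}\right)^{n-1}\frac{(k-1)w_W}{N}=\frac{w_Vw_W}{N}\left(\frac{k(k-1)}{N}\right)^n.
\ee
The $n!$ orderings of the pairs cancel the symmetry factor $1/n!$. With $V$ at the origin and $W$ at $(u,v)$, the volume of the causal chains is
\be
\int_{\substack{0<u_1<\dots<u_n<u\\0<v_1<\dots<v_n<v}}\ \prod_{a=1}^n\frac{du_a\,dv_a}{2}=\frac{(uv/2)^n}{(n!)^2}\,.
\ee

It remains to include the disconnected covers. A component with no external operators cancels, since its latest vertex can be put on either leg of its fold with opposite signs. This cancellation holds for each number of sheets separately. Covers that separate the two $V$'s, or the two $W$'s, are not admissible.

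We are left with one component containing the $V$'s and another containing the $W$'s, with $d_V$ and $d_W$ sheets. These reproduce the denominator of $F$, including its higher-genus corrections, except that they must use different sheets. This gives a factor $1-d_Vd_W/N$. At fixed $d_V$ and $d_W$, the leading terms with vertices cancel. For the first component this follows again from the latest vertex, and for the second it is the vanishing of the term without $\chi_V$ in \eqref{AT2}. The disconnected covers therefore contribute $1-w_Vw_W/N$.

Adding everything up, we find
\be\label{series}
F\simeq1-\frac{w_Vw_W}{N}\sum_{n=0}^\infty\frac1{(n!)^2}\left(\frac{k(k-1)\lambda^2\,uv}{2}\right)^n .
\ee
Since $uv=t^2-x^2$ and $I_0(\xi)=\sum_n(\xi/2)^{2n}/(n!)^2$, this is \eqref{main}.

\subsection{Untwisted Sector Operators}

Now let $w_W=1$. The $W$'s do not affect any of the words, so the other chords can be added as in section \ref{sec:count}. We only need to impose \eqref{samesheet} on $W$. Let $L_j$ be the word on leg $j$. Since $W$ has the largest $v$ and the largest $u$, the conditions are that both $W$'s carry the same sheet $i$, and that $L_2L_3$ fixes $i$.

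Adding a chord with $q=0$ does not change $L_2L_3$. For a chord with $q=1$, equation \eqref{closing} with $A(\infty)=L_1L_2$ gives
\be
L_2L_3\to\big(L_1^{-1}\gamma^{-1}L_1\big)\,L_2L_3\,.
\ee
The cycles in parentheses form a forest, because each merges distinct orbits. By \eqref{forest}, the final word fixes $i$ if and only if every twisted chord with $q=1$ avoids the sheet $L_1(i)$ at the time it is added. This sheet is moved only by the relabeling in the third case above, just as $\supp\hat\gamma_W$ was. The rule \eqref{rule} is therefore unchanged, and \eqref{main} holds whenever $V$ is twisted.

If $V$ is also untwisted, nothing prevents $V$ and $W$ from sharing a sheet. In the argument of section \ref{sec:value}, $V$ then passes $W$ on a single copy of the seed. Clustering in $v$ keeps only operators with $\bar h=0$ in the product of the two $V$'s. The chiral four-point function is thus the $\bar h=0$ part of the seed correlator, and taking its cross-ratio around $1$ multiplies the constant by $f_\infty$. For these trees, the vanishing factor $1-q_Vp_W$ in \eqref{AT} is replaced by $f_\infty$.

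Let $Q$ be the set of pairs $b$ with $V\to b$. They must have $p_b=0$, and they have $\chi_b=1$ because $b\to W$. If there are pairs outside $Q$, the sum over the bit $p$ of the earliest one vanishes. Every pair therefore contains the common sheet, lies in the causal diamond between $V$ and $W$, and has weight $-\lambda^2N$. The probability of such a tree is $N^{-1}(k/N)^n$, so the extra contribution is
\be
\frac{f_\infty}{N}\sum_{n=0}^\infty\frac1{n!}\left(-\frac{k\lambda^2\,uv}{2}\right)^n=\frac{f_\infty}{N}\,e^{-k\lambda^2uv/2}\,.
\ee
This gives \eqref{mainuntw}. The only term that depends on the seed decays as a Gaussian in time.

\subsection{A Check at Second Order}

We can test the sign and normalization of the result by a calculation that does not use the pairing of vertices. Take a seed of sixteen free bosons $X^\mu$ on a torus. Its bare twist-two field has weights $(1,1)$, and we use it as $\Phi$. Whether it remains marginal at higher orders is immaterial here. Let $V$ and $W$ be the single-trace operators built from $\partial X^1\bar\partial X^1$ and $\partial X^2\bar\partial X^2$. Then $f_\infty=1$, and \eqref{mainuntw} predicts
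\be\label{predict}
F\simeq1-\frac{2\lambda^2}{N}(t^2-x^2)+\mathcal O(\lambda^4)\,.
\ee

Let $\eta,\bar\eta$ be the cross-ratios of the channel $VV\to WW$. As $\bar\eta\to0$, the term proportional to $\log\bar\eta$ comes from the holomorphic currents $J$, which acquire a small weight $\bar h$. At leading order (see for example \cite{GPZ}),
\be
\bar\partial J=\pm\pi\lambda\sqrt N\oint\frac{d\zeta}{2\pi i}\,\Phi(\zeta)\,J\,,\qquad
\langle\bar\partial J\,\bar\partial J'\rangle=-\frac{2}{\zb^2}\,\langle J\,\bar h\,J'\rangle\,,
\ee
where $\bar h$ is the mixing matrix and $\zb$ is the separation. The currents in $V\times V$ are collected in the bilocal operator $N^{-1}\sum_i\partial X^1_i(z_1)\partial X^1_i(z_2)$, divided by its vacuum value. Only the antisymmetric combination of the two twisted copies feels $\Phi$. In the presence of twist fields at $\zeta_1,\zeta_2$, its propagator is multiplied by \cite{DFMS}
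\be
R(z_1,z_2)=\frac12\Big(\sigma+\frac1\sigma\Big)\,,\qquad \sigma^2=\frac{(z_1-\zeta_1)(z_2-\zeta_2)}{(z_1-\zeta_2)(z_2-\zeta_1)}\,.
\ee
Deforming the contour around $z_3,z_4$ into one around $z_1,z_2$, which reverses its orientation, we obtain
\be\label{Mdef}
F\supset\frac{\pi^2\lambda^2}{2N}\,M(\eta)\log\bar\eta\,,\qquad M=\oint\frac{d\zeta_1}{2\pi i}\oint\frac{d\zeta_2}{2\pi i}\,\frac{R(z_1,z_2)R(z_3,z_4)}{(\zeta_1-\zeta_2)^2}\,.
\ee

Place the four operators at $(-1,1,1/\rho,-1/\rho)$, so that $\eta=4\rho/(1+\rho)^2$. With $\zeta_j=\operatorname{sn}(s_j,\rho)$, the integrand becomes
\be
\frac{(1-\zeta_1\zeta_2)(1-\rho^2\zeta_1\zeta_2)}{(\zeta_1-\zeta_2)^2}\,ds_1\,ds_2\,,
\ee
and each $s_j$ runs over a period $4K$. Here $K$ and $E$ denote the complete elliptic integrals of modulus $\rho$. The double pole has no residue, so the $s_1$ integral is an elliptic function of $s_2$ without poles, and hence a constant. At $s_2=0$ it equals $\oint ds/\operatorname{sn}^2s=4(K-E)$. Therefore
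\be
M=-\frac4{\pi^2}\,K\,(K-E)\,.
\ee

The OTO correlator is reached by taking $\eta$ around $1$, which sends $\rho\to1/\rho$. At late times we then need $\rho\sim4/\eta\to\infty$. There $K\approx\mp i\rho^{-1}\log\rho$ and $E\approx\pm i\rho$, so $M\approx-(4/\pi^2)\log\eta$. Equation \eqref{Mdef} becomes
\be
F\supset-\frac{2\lambda^2}{N}\log\eta\,\log\bar\eta\,.
\ee
The two cross-ratios scale as $e^{-(t\pm x)}$, so this agrees with \eqref{predict}.

\subsection{The Lyapunov Exponent and the Regge Trajectory}

Write $F=1-w_V\,\mathcal S/N$. The series \eqref{series} solves
\be\label{wave}
(\partial_t^2-\partial_x^2)\,\mathcal S=\lambda_L^2\,\mathcal S\,,
\ee
with $\mathcal S=w_W$ on the light cone. This is a version of the epidemic picture of operator growth (see for example \cite{Stanford}). We can think of $\mathcal S$ as the mean number of sheets on which $W$ is felt. At the orbifold point, $W$ fills its light cone on $w_W$ sheets and goes no further. With the deformation, every affected region starts new light cones on other sheets, at the rate $k(k-1)\lambda^2$ per unit spacetime volume. The volume of a causal diamond grows as $t^2$, which explains why a series in $\lambda^2$ gives an exponent linear in $|\lambda|$.

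Using $I_0(\xi)\approx e^\xi/\sqrt{2\pi\xi}$, the growth rate along a ray of fixed $x/t$ is
\be
\lambda_L\sqrt{1-x^2/t^2}\,.
\ee
It is positive throughout the light cone. Extrapolating to the time at which the connected term is of order one gives the scrambling time $t_s\approx\lambda_L^{-1}\log N$.

In conformal Regge theory, a trajectory of spin $j(\nu)$ contributes $e^{i\nu x+(j(\nu)-1)t}$ to the OTO correlator \cite{CGP,MS}. For $t>|x|$, the solution of \eqref{wave} has the representation
\be
I_0\Big(\lambda_L\sqrt{t^2-x^2}\Big)=\int_{-\infty}^\infty\frac{d\nu}{\pi}\,e^{i\nu x}\,\frac{\sinh\big(t\sqrt{\lambda_L^2-\nu^2}\big)}{\sqrt{\lambda_L^2-\nu^2}}\,.
\ee
Setting $\Delta=1+i\nu$, we read off the leading trajectory in the region where $j-1$ and $\Delta-1$ are of order $\lambda$,
\be
(j-1)^2-(\Delta-1)^2=2k(k-1)\,\lambda^2\,.
\ee
At $\lambda=0$, this describes the line of conserved currents crossing its shadow. That crossing and the associated massless wave equation are discussed in \cite{HSZ}. The deformation resolves it into a hyperbola. Resolutions of this kind are known in the Wilson--Fisher theory \cite{CH} and in the fishnet theory \cite{Korchemsky}.

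For the twist-two deformation of the D1D5 CFT, normalized as in \eqref{H}, we thus find at leading order in the coupling
\be
j(0)=1+2|\lambda|\,,\qquad\lambda_L=\frac{4\pi|\lambda|}{\beta}\,,\qquad t_s\approx\frac{\beta}{4\pi|\lambda|}\log N\,.
\ee
It would be interesting to reproduce this intercept from the planar integrability of \cite{GGN}, and to follow it towards the value $j(0)=2$ of supergravity.

\end{document}
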